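# Connected metric spaces with a reflection in every bisector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva and Petrunin proved that an all-set-homogeneous length space is a classical space or a universal tree of finite valence. We weaken both hypotheses. We extend only those partial isometries that move a single point. We replace the length condition by connectedness together with any one of local connectedness, completeness, or the existence of a nonconstant path. Up to a reparametrization of the metric, the resulting spaces are exactly the 2-point-homogeneous real trees and the dense linear sections of constant-curvature spaces of arbitrary dimension.

## 1. Introduction

Isometries are bijective. A metric space is *all-set-homogeneous* if every isometry between two of its subsets extends to an isometry of the space. It is *$n$-point-homogeneous* if this holds for subsets with at most $n$ points.

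The *classical spaces* are the finite-dimensional Euclidean spaces, hyperbolic spaces and round spheres, including circles. A *real tree* is a uniquely geodesic space in which all triangles are tripods. For each cardinal $\lambda\ge2$ there is, up to isometry, a unique complete real tree $\mathbb T_\lambda$ of valence $\lambda$ at every point [DP].

The distances in a connected space $M$ form an interval $I(M)$. A *gauge* is a continuous, strictly increasing, subadditive function $\varphi$ on $I(M)$ with $\varphi(0)=0$. We write $M^\varphi$ for $M$ with the metric $\varphi\circ d$.

### Known results

The locally compact case is due to Tits [T] and Freudenthal [F]. We use the formulation in [NP].

**Theorem TF.** *A connected, locally compact, 3-point-homogeneous metric space with more than one point is isometric to $M^\varphi$, where $M$ is classical and $\varphi$ is a gauge.*

Without local compactness, Birkhoff [B] treated all-set-homogeneous geodesic spaces with locally unique, nonbifurcating geodesics. The best previous results are due to Lebedeva and Petrunin [LP2]:

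* An all-set-homogeneous **length** space is classical or is $\mathbb T_n$ with $n$ finite. This is their main theorem.
* An all-set-homogeneous space that is **complete and path-connected** is $M^\varphi$ for such an $M$.

They ask whether the second statement holds for all connected spaces. The trees $\mathbb T_n$ are indeed all-set-homogeneous [LP1]. Their later note [LP3] characterizes the Euclidean and hyperbolic planes among 3-point-homogeneous geodesic spaces.

### New results

For $u\ne v$ put $\operatorname{Bis}(u,v)=\{x:d(x,u)=d(x,v)\}$. We consider the following property.

> **(R)** For any distinct $u,v\in X$, some isometry of $X$ sends $u$ to $v$ and fixes $\operatorname{Bis}(u,v)$ pointwise.

Equivalently, an isometry between subsets extends whenever it moves only one point. All-set-homogeneity implies (R). Infinite-dimensional Hilbert space shows that the converse fails.

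Let $H\ne0$ be a real Hilbert space of any dimension and let $\kappa\in\mathbb R$. On $H\oplus\mathbb R$ put
$$q_\kappa(x,t)=\|x\|^2+\kappa t^2,\qquad Q_\kappa(H)=\{(x,t):q_\kappa(x,t)=2t,\ t\ge0\}.$$
This sphere, paraboloid or hyperboloid sheet is a model of constant curvature $\kappa$. The *chordal distance* $c(p,p')=\sqrt{q_\kappa(p-p')}$ is related to the geodesic distance $d$ by
$$c=\tfrac2{\sqrt\kappa}\sin\tfrac{\sqrt\kappa\,d}2,\qquad c=d,\qquad c=\tfrac2{\sqrt{-\kappa}}\sinh\tfrac{\sqrt{-\kappa}\,d}2$$
for $\kappa>0$, $\kappa=0$, $\kappa<0$ respectively. The classical spaces are the $Q_\kappa(\mathbb R^n)$.

A *quadric space* is a set $Q_\kappa(H)\cap E$ with the metric $d$, where $E$ is a dense linear subspace of $H\oplus\mathbb R$. This class is closed under rescaling: use $(x,t)\mapsto(ax,a^2t)$ and replace $\kappa$ by $\kappa/a^2$.

**Theorem A.** *Let $X$ be a connected metric space with more than one point, satisfying at least one of the following conditions.*

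1. *$X$ has nontrivial connected subsets of arbitrarily small diameter (for example, $X$ is locally connected).*
2. *$X$ contains a nontrivial continuum (for example, a nonconstant path).*
3. *$X$ is complete.*
4. *All spheres of sufficiently small radius in $X$ are compact.*

*Then $X$ has (R) if and only if it is isometric to $M^\varphi$, where $\varphi$ is a gauge and $M$ is a 2-point-homogeneous real tree or a quadric space. If $X$ is a length space, one can take $\varphi=\mathrm{id}$.*

**Corollary B.** *A complete connected space with (R) and more than one point is isometric to $Q_\kappa(H)^\varphi$ or $\mathbb T_\lambda^\varphi$.*

**Corollary C.** *If $X$ is as in Theorem A and is all-set-homogeneous, then $M$ is classical or is $\mathbb T_n$ with $n$ finite. In particular, $X$ is complete.*

For length spaces, Corollary C is the main theorem of [LP2]. It also answers the question of [LP2] for path-connected spaces, for locally connected spaces, and for complete spaces. **It does not answer that question in full.** The remaining case is that of an incomplete connected space whose small balls contain no nontrivial connected set.

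The Urysohn space shows that (R) cannot be replaced by $n$-point-homogeneity for all $n$. The strategy of [LP2] is to prove completeness and then construct geodesics. Both steps are false under (R), by Remark 7.2. We instead construct circle groups of rotations and use them to place each finite set in a locally compact subspace.

We do not use the theorems of [LP2], but we borrow several ideas from that paper. These are the construction of reflections (which goes back to [B]), the division into thick and thin mirrors, Lemma 5.1(a) and (e), the dyadic rotations in Proposition 5.2, and the use of isosceles triples in Section 6. The idea of reparametrizing the metric is due to Tits [T]. Lemma 2.2 is related to Niemiec's results on local connectedness [Ni].

## 2. Connected balls and inner metrics

Write $G$ for the isometry group of $X$, $G_p$ for the stabilizer of $p$, and $I=I(X)$. Open balls and spheres are denoted by $\operatorname{Ball}(p,r)$ and $\operatorname{Sph}(p,r)$. An *$\varepsilon$-chain* is a finite sequence with steps shorter than $\varepsilon$. In a connected space, such chains join any two points.

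**Lemma 2.1.** *Property (R) implies $n$-point-homogeneity for every $n$.*

*Proof.* Let $a_i\mapsto b_i$, $i\le n$, preserve distances. By induction, some $g\in G$ sends $a_i$ to $b_i$ for all $i<n$. If $ga_n\neq b_n$, then $b_1,\dots,b_{n-1}\in\operatorname{Bis}(ga_n,b_n)$. Compose $g$ with the isometry given by (R). ∎

**Lemma 2.2.** *Let $X$ be connected and 2-point-homogeneous, with more than one point. Each of conditions 1–4 implies that all open balls are connected.*

*Proof.* Let $D$ be the closed ball with center $p$ and radius $r\in I\setminus\{0\}$, and let $S=\operatorname{Sph}(p,r)$. Every nonempty relatively clopen subset of $D$ meets $S$, since otherwise it would be a proper clopen subset of $X$.

*4 ⇒ 1.* If $S$ is compact, the relatively clopen subsets of $D$ containing $p$ have a common point in $S$. By $G_p$-invariance they all contain $S$. Their complements in $D$ are therefore empty, so $D$ is connected.

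*3 ⇒ 2.* The set reached from $p$ by $\varepsilon$-chains in $D$ is relatively clopen and $G_p$-invariant, so it contains $S$. Thus any $a,b$ are joined by an $\varepsilon$-chain staying within $d(a,b)$ of $a$.

Start with a two-point chain $K_0$ of length $r>0$. Obtain $K_{n+1}$ by replacing each step of $K_n$ with such a chain, for $\varepsilon=2^{-n-1}r$. Then $K_{n+1}\supset K_n$ lies within $2^{-n}r$ of $K_n$. The closure of $\bigcup K_n$ is therefore compact and $\varepsilon$-chain connected for every $\varepsilon$. So it is a continuum.

*2 ⇒ 1.* A nontrivial continuum has arbitrarily small nontrivial subcontinua, by the boundary bumping theorem [Na, Chapter V].

Now assume 1. For every $\varepsilon>0$, 2-point-homogeneity gives $\delta>0$ such that any two points within $\delta$ lie in a connected set of diameter less than $\varepsilon$. So the component $W$ of $p$ in $\operatorname{Ball}(p,r)$ is open. It is also $G_p$-invariant.

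Suppose $x\in\operatorname{Ball}(p,r)\setminus W$. Then $W$ misses the sphere about $p$ through $x$, so $W\subset\operatorname{Ball}(p,d(p,x))$. Its closure is connected and lies in $\operatorname{Ball}(p,r)$. Hence $W$ is closed in $X$, a contradiction. ∎

Call a metric *inner* if its open balls are connected and it has approximate midpoints. The latter means that $\inf_z\max\{d(x,z),d(z,y)\}=d(x,y)/2$ for all $x,y$. Length metrics are inner.

In an inner space, repeated bisection joins $x$ to $y$ by chains with arbitrarily small steps and total length arbitrarily close to $d(x,y)$. A union of small balls along such a chain gives an *$\varepsilon$-segment*: a connected set $C\ni x,y$ with
$$d(x,z)+d(z,y)<d(x,y)+\varepsilon\qquad\text{for all }z\in C.$$

**Lemma 2.3.** *A space as in Lemma 2.2, satisfying one of conditions 1–4, equals $M^\varphi$ for an inner space $M$ and a gauge $\varphi$.*

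*Proof.* Let $n_k(x,y)$ be the least number of steps in a $1/k$-chain from $x$ to $y$. The sets $\{y:n_k(x,y)\le m\}$ are connected and $G_x$-invariant. Hence $n_k=\nu_k\circ d$ with $\nu_k$ nondecreasing on $I$.

Fix $r_0\in I\setminus\{0\}$ and put $\psi_k=\nu_k/\nu_k(r_0)$. If $x,y$ are joined by an $r_0$-chain with $N$ steps, then $\psi_k(d(x,y))\le N$. By Helly's selection theorem, a subsequence converges pointwise to a nondecreasing function $\psi$. Then $\psi\circ d$ is a pseudometric and $\psi(r_0)=1$. If $\psi(r)=0$ for some $r>0$, then $r$-chains would give $\psi\equiv0$. So $\psi\circ d$ is a metric.

Let $0<r<t=d(x,y)$. On a $1/k$-chain from $x$ to $y$ with fewest steps, let $z_k$ be the first point with $d(x,z_k)\ge r$. Then $d(x,z_k)\to r$ and
$$\psi_k(t)=\psi_k(d(x,z_k))+\psi_k(d(z_k,y)).$$
Along a subsequence $d(z_k,y)\to s\ge t-r$, and so
$$\psi(t)\ge\psi(r)+\psi(s')\qquad\text{for all }0\le s'<s.\tag{1}$$
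It follows that $s\le t$, that $\psi$ is strictly increasing, and that $\psi(2m\delta)\ge m\psi(\delta)$ whenever $2m\delta\in I$.

Thus $\psi(0+)=0$, so $\psi(d(x,\cdot))$ is continuous on $X$. Hence $\psi(I)$ is an interval, and the monotone function $\psi$ is continuous. Therefore (1) also holds for $s'=s$.

Choosing $r$ with $\psi(r)=\psi(t)/2$ makes the $z_k$ approximate midpoints for $\psi\circ d$. The balls of this metric are connected by Lemma 2.2. Finally, $\psi(t)\ge\psi(r)+\psi(t-r)$ shows that $\varphi=\psi^{-1}$ is subadditive. ∎

**Lemma 2.4.** *If $d$ and $\varphi\circ d$ are both inner, with $\varphi$ continuous and increasing, then $\varphi$ is linear.*

*Proof.* For an inner metric, the infimum of the longest step over all $n$-step chains from $x$ to $y$ is $d(x,y)/n$. Hence $\varphi(t/n)=\varphi(t)/n$. This gives $\varphi(at)=a\varphi(t)$ for rational $a\in[0,1]$, and continuity finishes the proof. ∎

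**Proposition 2.5.** *A connected space with (R), with more than one point and with compact small spheres, is isometric to some $Q_\kappa(\mathbb R^n)^\varphi$.*

*Proof.* By Theorem TF it suffices to prove local compactness. By Lemma 2.3 we may assume that the space is inner. If $t\le d(p,x)$, then $\varepsilon$-segments from $p$ to $x$ show that $d(x,\operatorname{Sph}(p,t))=d(p,x)-t$. Since $G_p$ is transitive on spheres, it follows that
$$d(x,\operatorname{Sph}(p,t))=|d(p,x)-t|\qquad\text{for all }x\in X,\ t\in I.$$
So every sequence in a small closed ball has a subsequence approaching one compact sphere, possibly $\{p\}$. It therefore has a convergent subsequence. ∎

## 3. Mirrors

In Sections 3–7, $X$ is inner, has (R), and has more than one point. A *mirror* is a set $B=\operatorname{Bis}(u,v)$. Its *sides* are the open sets
$$U=\{x:d(x,u)<d(x,v)\},\qquad V=\{x:d(x,u)>d(x,v)\}.$$

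**Lemma 3.1.**

(a) *$U$ and $V$ are the components of $X\setminus B$.*

(b) *If $x\in U$ and $y\notin U$, then $d(x,y)=\inf_{o\in\partial U}\,(d(x,o)+d(o,y))$.*

(c) *Suppose $g_1,g_2\in G$ fix $B$ pointwise and $g_1U=g_2U$. Then the map equal to $g_1$ on $U$ and to $g_2$ elsewhere is an isometry.*

(d) *There is an involution $\rho\in G$ with $\rho u=v$ and $\operatorname{Fix}\rho=B$. We call it a* reflection.

(e) *For $x,y\in U$ we have $\operatorname{Bis}(x,\rho x)=B$ and $d(y,x)<d(y,\rho x)$.*

*Proof.* (a) Let $x\in U$ and $\varepsilon<d(x,v)-d(x,u)$. Each point $z$ of an $\varepsilon$-segment from $x$ to $u$ satisfies $d(z,v)\ge d(x,v)-d(x,z)>d(z,u)$. So $U$ is connected, and likewise $V$.

(b) Every $\varepsilon$-segment from $x$ to $y$ meets $\partial U$.

(c) The map is bijective and preserves distances on $U\cup B$ and on $V\cup B$. By (b), distances between opposite sides are determined by distances to points of $B$.

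(d) The isometry $g$ given by (R) swaps the sides, by (a). Apply (c) to $g$ and $g^{-1}$.

(e) Clearly $B\subset B':=\operatorname{Bis}(x,\rho x)$. An isometry fixing $B'$ pointwise and sending $x$ to $\rho x$ must swap $U$ and $V$. Hence $B'\subset B$. By (a), the side of $B'$ containing $x$ is $U$, which gives the inequality. ∎

## 4. A thick mirror forces a tree

**Proposition 4.1.** *If some mirror $B$ has nonempty interior $W$, then $X$ is an unbounded real tree.*

*Proof.* Fix a reflection $\rho$ in $B$. It swaps the sides and fixes their boundaries, so $\Delta:=B\setminus W=\partial U=\partial V$. For $x\in U$ put $h(x)=d(x,\Delta)$. By Lemma 3.1(b), $h(x)=d(x,\rho x)/2$. We use two facts.

(α) *For $p\in\Delta$ and $\eta>0$, the function $h$ takes all sufficiently small positive values on $U\cap\operatorname{Ball}(p,\eta)$.* Indeed, $h$ extended by zero is continuous, and the ball is connected.

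(β) *There are no $x,x'\in U$, $z\in W$, $p\in\Delta$ with $h(x)=h(x')$ and $d(x,z)=d(x',p)$.* Otherwise an isometry would send $(x,\rho x,z)$ to $(x',\rho x',p)$. It would preserve $B$ by Lemma 3.1(e), yet send an interior point to a boundary point.

**Step 1: $\Delta$ is uniformly discrete.** Fix $z\in W$ and put $a=d(z,U)=d(z,V)>0$. Then $\operatorname{Ball}(z,a)\subset W$.

Suppose $p,p'\in\Delta$ and $0<d(p,p')<a$. Choose $\eta>0$ with $3\eta<d(p,p')<a-\eta$. By Lemma 3.1(b), $d(x,z)\ge h(x)+a$ for $x\in U$. So we can choose $x\in U$ with $d(x,z)<a+\eta$ and $h(x)$ arbitrarily small. By (α) we can then choose $x'\in U\cap\operatorname{Ball}(p,\eta)$ with $h(x')=h(x)$. Now
$$2\eta<d(x',p')<a\le d(x,z).$$
An $\varepsilon$-segment from $z$ to $x$, with $\varepsilon$ small, contains a point of $\operatorname{Ball}(z,a)$ within $2\eta$ of $x$. This ball is connected, so it contains $z'$ with $d(x,z')=d(x',p')$. That contradicts (β). Hence distinct points of $\Delta$ are at least $a$ apart.

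**Step 2: there is $c\in(0,a/2]$ such that $W$ meets $\operatorname{Sph}(p,t)$ for all $p\in\Delta$ and $0<t<c$.** Choose $p_0\in\partial W\subset\Delta$. The argument for (α), applied to $W$ in $\operatorname{Ball}(p_0,a/2)$, gives such a $c$ for $p_0$.

For another $p\in\Delta$, choose $x_0,x\in U$ at distance less than $a/2$ from $p_0,p$ respectively, with $h(x_0)=h(x)$. An isometry sending $(x_0,\rho x_0)$ to $(x,\rho x)$ preserves $W$ and $\Delta$. By Step 1 it sends $p_0$ to $p$.

**Step 3: $\Delta$ is one point.** Suppose not. Let $L\ge a$ be the infimum of the distances between distinct points of $\Delta$, and put $s=L/2-c/4$. For small $\varepsilon>0$, take distinct $p,p'\in\Delta$ with $d(p,p')<L+\varepsilon$. Take $x,x'\in U$ within $\varepsilon$ of $p,p'$ respectively.

For $o\in B$ we have $d(x,o)+d(o,x')\ge d(x,\rho x')>d(x,x')$. So an $\varepsilon'$-segment from $x$ to $x'$ lies in $U$ when $\varepsilon'<\varepsilon$ is small enough. It contains a point $y$ with $d(p,y)=s$, and
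$$L-s\le d(y,p')<L-s+6\varepsilon.$$
Thus $t=d(y,p')-s$ lies in $(0,c)$. Choose $z\in W$ with $d(p,z)=t$. For $o\in\Delta\setminus\{p\}$,
$$d(y,o)+d(o,z)\ge2L-s-t\ge s+t.$$
Lemma 3.1(b) now gives $d(y,z)=s+t=d(y,p')$, contradicting (β).

**Step 4: the tree.** Write $\Delta=\{p\}$. Then $X\setminus\{p\}=U\sqcup V\sqcup W$ has at least three components. Each is open and accumulates at $p$, so it meets all small spheres about $p$. Hence $G_p$ permutes the components transitively, and each meets $\operatorname{Sph}(p,r)$ for every $r\in I\setminus\{0\}$. Points $x,y$ in different components satisfy $d(x,y)=d(x,p)+d(p,y)$. In particular, $I=[0,\infty)$.

Let $x,y\in X$ and $0<t<d(x,y)$. By 2-point-homogeneity, there is a point $m_t$ separating $x$ from $y$ with $d(x,m_t)=t$ and $d(m_t,y)=d(x,y)-t$. Any other point is separated by $m_t$ from $x$ or from $y$, so it cannot have these two distances.

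For $s<t$, this uniqueness identifies $m_s$ with the corresponding point for the pair $x,m_t$. Hence $d(m_s,m_t)=t-s$. So $t\mapsto m_t$ is the unique geodesic from $x$ to $y$.

Finally, the distances in any triple have the form $r_i+r_j$ with $r_1,r_2,r_3\ge0$. They are realized by the ends of a tripod centered at $p$. By 3-point-homogeneity, every triangle is a tripod. ∎

## 5. Thin mirrors and rotations

In Sections 5–7, all mirrors of $X$ have empty interior. We give $G$ the topology of pointwise convergence. It is a Hausdorff topological group acting continuously on $X$.

**Lemma 5.1.**

(a) *Exactly one nonidentity isometry fixes $\operatorname{Bis}(u,v)$ pointwise. It is the reflection, denoted $\rho_{uv}$. No mirror properly contains another. We write $B_\rho$ for the mirror of $\rho$.*

(b) *If a reflection $\rho$ moves $x$, then $\rho=\rho_{x,\rho x}$. For $g\in G$ we have $g\rho_{uv}g^{-1}=\rho_{gu,gv}$.*

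(c) *For distinct reflections, $\operatorname{Fix}(\rho\sigma)=B_\rho\cap B_\sigma$, and $\rho\sigma$ is not a reflection.*

(d) *Distinct commuting reflections preserve each other's sides.*

(e) *Let $(u_i,v_i)\to(u,v)$ be a net, with $u\neq v$, and let $z\in\operatorname{Bis}(u,v)$. Then $d(z,\operatorname{Bis}(u_i,v_i))\to0$, and so $\rho_{u_iv_i}z\to z$.*

(f) *A limit of reflections in $G$ is a reflection or the identity.*

*Proof.* If $gx\ne x$, then $\operatorname{Fix}g\subset\operatorname{Bis}(x,gx)$. So only the identity fixes a nonempty open set pointwise.

(a) Suppose $g$ fixes a mirror pointwise and preserves its sides. By Lemma 3.1(c), we may replace $g$ by the identity on either side. So $g$ is the identity on both. This proves the first claim, and the others follow.

(b) This follows from (a) and Lemma 3.1(e).

(c) If $\rho x=\sigma x\neq x$, then $\rho=\sigma$ by (b). This gives the fixed set, which is not a mirror by (a).

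(d) The reflection $\sigma$ preserves $B_\rho$. If it swapped the sides, we would have $B_\sigma\subset B_\rho$.

(e) Choose $x\in\operatorname{Ball}(z,\varepsilon)$ off the mirror. The points $x$ and $\rho_{uv}x$ lie on opposite sides of $\operatorname{Bis}(u,v)$, and hence eventually on opposite sides of $\operatorname{Bis}(u_i,v_i)$. Both lie in the connected ball, so the ball eventually meets $\operatorname{Bis}(u_i,v_i)$.

(f) If $\rho_i\to g$ and $gx\ne x$, then $g$ fixes $\operatorname{Bis}(x,gx)$ pointwise, by (b) and (e). ∎

**Proposition 5.2.** *Let $\rho,\sigma$ be distinct commuting reflections, and put $A=B_\rho\cap B_\sigma$. There is a subgroup $T\subset G$, isomorphic to $SO(2)$ as a topological group, with the following properties.*

(i) *$T$ fixes $A$ pointwise and acts freely on $X\setminus A$.*

(ii) *Every $T$-orbit meets $B_\sigma$ in a set of the form $\{z,\rho z\}$.*

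(iii) *An isometry that preserves each side of $\rho$ and each side of $\sigma$ commutes with every element of $T$.*

*Proof.* Put $\iota=\sigma\rho$ and $Z=X\setminus A$. Each side of $\rho$ is open and $\sigma$-invariant, so it meets both sides of $\sigma$. Hence $Z$, the union of the four sides, is connected.

**Step 1: dyadic rotations.** We construct reflections $\sigma_1=\sigma,\sigma_2,\dots$ such that $\theta_n=\sigma_n\rho$ satisfies
$$\operatorname{Fix}\theta_n=A,\qquad\theta_{n+1}^2=\theta_n.$$
Given $\sigma_n$, the function $d(x,\rho x)-d(x,\sigma_nx)$ is negative on $B_\rho\setminus A$ and positive on $B_{\sigma_n}\setminus A$. Both sets are nonempty, so the function vanishes at some $x\in Z$. The points $x,\rho x,\sigma_nx$ are distinct.

The reflection $\sigma_{n+1}=\rho_{\rho x,\sigma_nx}$ fixes $x$ and every point of $A$. By Lemma 5.1(b), $\sigma_{n+1}\rho\sigma_{n+1}=\sigma_n$. Thus $\theta_{n+1}^2=\theta_n$ and $A\subset\operatorname{Fix}\theta_{n+1}\subset\operatorname{Fix}\theta_n=A$.

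The group $\Gamma=\bigcup_n\langle\theta_n\rangle$ is infinite and abelian. Each of its elements is a square, and its only involution is $\iota$. Every $\gamma\in\Gamma\setminus\{1\}$ has $\iota$ as a power, so $\operatorname{Fix}\gamma=A$.

**Step 2: the pencil.** Let $\mathcal P$ be the set of reflections $\tau$ with $\tau\gamma\tau=\gamma^{-1}$ for all $\gamma\in\Gamma$. It contains $\rho$. For $\tau\in\mathcal P$ we have $\gamma\tau\gamma^{-1}=\gamma^2\tau$. Hence $\Gamma\tau\subset\mathcal P$ and $\gamma B_\tau=B_{\gamma^2\tau}$.

In particular, $\iota$ is the product of the distinct commuting reflections $\iota\tau$ and $\tau$. So $\iota$ swaps the sides of $\tau$, and $A\subsetneq B_\tau$. Put
$$B_\tau^\circ=B_\tau\setminus A,\qquad\tau_y=\rho_{y,\iota y}\quad(y\in Z).$$
By Lemma 5.1(b), $\tau_{gy}=g\tau_yg^{-1}$ whenever $g$ commutes with $\iota$. The same lemma gives
$$z\in B_\tau^\circ\iff\tau_z=\iota\tau\qquad(z\in Z,\ \tau\in\mathcal P).\tag{2}$$
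Thus the sets $B^\circ_\tau$, $\tau\in\mathcal P$, are pairwise disjoint, and each element of $\mathcal P$ has the form $\tau_y$.

**Step 3: the set $\{y\in Z:\tau_y\in\mathcal P\}$ is closed in $Z$.** Let $y_n\to y$ with $\tau_{y_n}\in\mathcal P$, and put $\tau=\tau_y$. Take $\gamma\in\Gamma$ with $\gamma^2\ne1$. For $z,w\in B_\tau$, Lemma 5.1(e) gives
$$d(w,\gamma z)=d(\tau_{y_n}w,\gamma^{-1}\tau_{y_n}z)\longrightarrow d(w,\gamma^{-1}z).$$
If $z\notin A$, then $\gamma z\ne\gamma^{-1}z$, and their bisector contains $B_\tau$. So $\tau$ swaps them, that is, $\gamma\tau\gamma z=z$. This equality also holds for $z\in B_\tau\cap A$.

Therefore $\gamma\tau\gamma\in\{1,\tau\}$. The first value would give $\tau=(\gamma^{-2}\rho)\rho$, contradicting Lemma 5.1(c). So $\tau$ inverts $\gamma$. Such elements generate $\Gamma$, hence $\tau\in\mathcal P$.

**Step 4: recurrent points.** Let
$$N=\Bigl\{y\in Z:\ \tau_y\in\mathcal P,\ \inf_{\gamma\in\Gamma\setminus\{1\}}d(y,\gamma y)=0\Bigr\}.$$
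This set is $\Gamma$-invariant and closed in $Z$.

We claim that $N\ne\emptyset$. Suppose the family $\{B^\circ_{\gamma\rho}\}_{\gamma\in\Gamma}$ were locally finite in $Z$. A finite chain of small balls would then give a connected subset of $Z$ containing a pair $x,\iota x$ and meeting only finitely many of these mirrors. This is impossible, since $\iota$ swaps the sides of each of them.

So there are distinct $\gamma_n$ and points $y_n\in B^\circ_{\gamma_n\rho}$ converging to some $y\in Z$. By (2) and Step 3, $\tau_y\in\mathcal P$. Also $\gamma_n\rho y\to y$, so
$$\gamma_{n+1}\gamma_n^{-1}y=(\gamma_{n+1}\rho)(\gamma_n\rho)y\to y.$$
Thus $y\in N$.

Next, $y\in N$ implies $B^\circ_{\tau_y}\subset N$. Take $\gamma_n\ne1$ with $\gamma_ny\to y$. Eventually $\gamma_n\ne\iota$, so $\gamma_n^2\ne1$. For $z\in B^\circ_{\tau_y}$, Lemma 5.1(e) gives $\gamma_n^2z=\tau_{\gamma_ny}z\to z$. Also $\tau_z\in\mathcal P$ by (2).

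**Step 5: density.** Fix $y_0\in N$ and put $\tau=\tau_{y_0}$. Let $F$ be the closure in $Z$ of $\Gamma B^\circ_\tau=\bigcup_\gamma B^\circ_{\gamma\tau}$. It is nonempty and $\Gamma$-invariant, and $F\subset N$ by Step 4. Moreover,
$$y\in F\ \Longrightarrow\ B^\circ_{\tau_y}\subset F.\tag{3}$$
Indeed, if $y_n\to y$ with $y_n\in B^\circ_{\gamma_n\tau}$, then $\tau_{y_n}=\iota\gamma_n\tau$, and Lemma 5.1(e) applies.

We show that $F=Z$. Otherwise let $\Omega$ be a component of $Z\setminus F$. It is open, so it has a boundary point $a\in Z$, and $a\in F$. Choose $y\in B^\circ_{\tau_a}$ and put $\mu=\tau_y=\iota\tau_a$. Then $\mu a=a$. Applying (3) twice gives $y\in F$ and $B^\circ_\mu\subset F$.

Take $x\in\Omega$. The points $x$ and $\mu x$ lie on opposite sides of $B_\mu=\operatorname{Bis}(y,\iota y)$. Since $y\in N$, we can choose $\gamma$ with $\gamma^2\neq1$ and $\gamma y$ so close to $y$ that they also lie on opposite sides of $\operatorname{Bis}(\gamma y,\iota\gamma y)=\gamma B_\mu$.

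So $\gamma B_\mu$ meets the connected set $\Omega\cup\{a\}\cup\mu\Omega\subset Z$. It misses $a$, because $B^\circ_{\gamma^2\mu}$ and $B^\circ_\mu$ are disjoint. Hence $\gamma B_\mu$ or $\mu\gamma B_\mu=\gamma^{-1}B_\mu$ meets $\Omega$. Both lie in $F\cup A$, a contradiction.

Therefore $N=Z$ and $\mathcal P=\{\tau_y:y\in Z\}$. Since $y_0$ was arbitrary, $\Gamma B_\tau$ is dense in $X$ for every $\tau\in\mathcal P$.

**Step 6: the circle group.** If $y_n\to y$ in $Z$ and $z\in B_{\tau_y}$, then
$$\tau_{y_n}\gamma z=\gamma^{-1}\tau_{y_n}z\to\gamma^{-1}z=\tau_y\gamma z.$$
By density, the map $y\mapsto\tau_y$ from $Z$ to $G$ is continuous. So $\mathcal P$ is connected. By (2) and Step 5, $\Gamma\tau$ is dense in $\mathcal P$ for each $\tau\in\mathcal P$. A limit of elements of $\mathcal P$ inverts $\Gamma$, so it is not the identity. Thus $\mathcal P$ is closed, by Lemma 5.1(f).

Let $T$ be the closure of $\Gamma$ in $G$. Then $\mathcal P=T\tau$ for each $\tau\in\mathcal P$. The group $T$ is abelian and connected, and each $\tau\in\mathcal P$ inverts it. Every nonidentity element of $T$ is a product of two distinct elements of $\mathcal P$, so its fixed set is $A$. This proves (i).

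Fix $x\in B^\circ_\rho$ and consider the connected orbit $C=Tx$. For distinct $g,g'\in T$, the reflection $gg'\rho$ preserves $C$ and swaps $gx$ with $g'x$. So $C$ has (R). If $d(x,gx)=d(x,g'x)$, this reflection fixes $x$, and hence $g'=g^{-1}$. So spheres in $C$ have at most two points.

By Proposition 2.5, $C$ is a line or a circle, up to a gauge. It is a circle, because the involution $\iota$ has no fixed point on it. Restriction to $C$ is therefore a continuous bijective homomorphism $T\to SO(2)$. The map $C\to T$ given by $gx\mapsto\tau_{gx}\tau_x=g^2$ is continuous and onto. So $T$ is compact, and $T\cong SO(2)$ topologically.

**Step 7: properties (ii) and (iii).** Property (ii) is clear for orbits in $A$. For $x\in Z$ and $g\in T$, (2) shows that $gx\in B_\sigma$ exactly when $g^2\tau_x=\rho$. This equation has exactly two solutions, $g$ and $\iota g$. Since $\iota=\rho$ on $B_\sigma$, (ii) follows.

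An isometry $k$ as in (iii) commutes with $\rho$, $\sigma$ and $\iota$. So it normalizes $\mathcal P=\{\tau_y\}$ and $T=\mathcal P\rho$. It acts on $T\cong SO(2)$ as the identity or by inversion.

Let $U$ be a side of $\rho$. Since $\theta_2\rho\theta_2^{-1}=\sigma$, the set $\theta_2U$ is a side of $\sigma$. The other side is $\theta_2\iota U=\theta_2^{-1}U$. As $k\theta_2k^{-1}U=\theta_2U$, inversion is excluded. ∎

## 6. Finite-dimensional pieces

For $S\subset X$, let $[S]$ be the set of points fixed by every isometry that fixes $S$ pointwise. We call such sets *flats*. Since $\operatorname{Fix}g\subset\operatorname{Bis}(x,gx)$ when $gx\ne x$, the flat $[S]$ is also the intersection of all mirrors containing $S$.

Call $Y\subset X$ *symmetric* if it is invariant under $\rho_{uv}$ for all distinct $u,v\in Y$. We call these the *reflections of $Y$*. Symmetric sets have (R). Flats are symmetric by Lemma 5.1(b). Spheres are symmetric, and so are intersections and components of symmetric sets.

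**Lemma 6.1.** *If $S$ is finite, then every strictly decreasing chain of flats in $[S]$ is finite.*

*Proof.* We prove the exchange property:
$$z\in[S\cup\{y\}]\setminus[S]\ \Longrightarrow\ y\in[S\cup\{z\}].$$
The Steinitz exchange argument then bounds the number of flats in such a chain by $|S|+1$.

Suppose the implication fails. Some reflection $\rho_1$ fixes $S\cup\{z\}$ and moves $y$. Some reflection $\rho_2$ fixes $S$ and moves $z$, so it also moves $y$. These reflections are distinct, so $y_1=\rho_1y$ and $y_2=\rho_2y$ are distinct.

The reflection $\rho_3=\rho_{y_1y_2}$ fixes $S$. The product $\rho_2\rho_3\rho_1$ fixes $S\cup\{y\}$, and hence $z$. Thus $\rho_3z=\rho_2z\ne z$, so $\rho_3=\rho_2$. Then $y_1=\rho_2y_2=y$, a contradiction. ∎

**Lemma 6.2.** *A symmetric set $Y$ with at least three points contains distinct points $o,u,v$ with $d(o,u)=d(o,v)$.*

*Proof.* Otherwise an isometry preserving $Y$ and fixing one of its points is the identity on $Y$. For distinct $x,y,z\in Y$ we then have $\rho_{yz}\rho_{xy}=\rho_{xz}$ on $Y$. So these three involutions commute on $Y$.

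By Lemma 5.1(b), $\rho_{xy}$ and $\rho_{yz}$ commute with $\rho_{xz}$ on $X$. Both differ from $\rho_{xz}$, so both preserve its sides. But their product sends $x$ to $z$. ∎

**Lemma 6.3.** *Let $Y$ be connected and symmetric. Either all sufficiently small spheres in $Y$ have at most two points, or two distinct commuting reflections of $Y$ have a common fixed point in $Y$.*

*Proof.* Consider the symmetric sets $B_\sigma\cap Y$, where $\sigma$ is a reflection of $Y$. If one has at least three points, take $o,u,v$ in it by Lemma 6.2. Then $\rho_{uv}$ and $\sigma$ are distinct, commute, and fix $o$.

Suppose they all have at most two points. Since $Y$ is connected, each such $\sigma$ has a fixed point in $Y$, and $d(y,\sigma y)$ takes all small positive values on $Y$. So any two of these sets are bisectors in $Y$ of pairs at the same distance. Hence they all have the same diameter $r_0$.

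If $p\in Y$ and $\operatorname{Sph}(p,r)\cap Y$ has at least three points, take $o,u,v$ in it by Lemma 6.2. Then $\operatorname{Bis}(u,v)\cap Y=\{p,o\}$, so $r=r_0$. ∎

**Proposition 6.4.** *Let $S$ be finite, and let $Y$ be a component of a flat $F\subset[S]$. Then all sufficiently small spheres in $Y$ are compact.*

*Proof.* By Lemma 6.1, we may assume the statement for all flats properly contained in $F$. By Lemma 6.3, we may assume that distinct commuting reflections $\rho,\sigma$ of $Y$ fix a point $o\in Y$. Let $T$ be their circle group.

An isometry fixing $F$ pointwise preserves the sides of $\rho$ and $\sigma$, so it commutes with $T$. Hence $T$ preserves $F$. Being connected, it preserves $Y$.

We claim that $Y'=Y\cap B_\sigma$ is connected. Otherwise $Y'=K_1\sqcup K_2$, with both sets closed and nonempty and $o\in K_1$. Replacing them by $K_1\cap\rho K_1$ and $K_2\cup\rho K_2$, we make both $\rho$-invariant. By Proposition 5.2(ii), $TK_1$ and $TK_2$ partition $Y$. They are closed because $T$ is compact. This contradicts the connectedness of $Y$.

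Thus $Y'$ is a component of the flat $F\cap B_\sigma\subsetneq F$. For small $r$, the set
$$\operatorname{Sph}(o,r)\cap Y=T\cdot(\operatorname{Sph}(o,r)\cap Y')$$
is therefore compact. Homogeneity of $Y$ handles the other centers. ∎

## 7. Assembling the quadric

**Lemma 7.1.** *A quadric space $M=Q_\kappa(H)\cap E$ has (R), is dense in $Q=Q_\kappa(H)$, and is a length space.*

*Proof.* Write $q=q_\kappa$. Let $b$ be its bilinear form, and let $t(p)$ be the last coordinate of $p$. For distinct $u,v\in Q$ put $w=u-v$, $m=(u+v)/2$, and
$$\rho p=p-2\ell(p)w,\qquad\ell(p)=b(p-m,w)/q(w).\tag{4}$$
This affine involution preserves $q(p-p')$, swaps $u$ and $v$, and fixes their bisector. Since $b(m,w)=t(w)$, it preserves the function $q-2t$. So it preserves the component $Q$ of the zero set of that function. If $u,v\in E$, it also preserves $E$. This proves (R).

The smooth map $\pi(p)=2t(p)p/q(p)$ retracts the open set $\{q>0,\ t>0\}$ onto $Q\setminus\{0\}$, and it sends points of $E$ into $E$. So $M$ is dense in $Q$.

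Take a geodesic of $Q$ with ends in $M$. After a reflection preserving $M$, we may assume that it misses $0$. Approximate it, uniformly together with its derivative, by polygonal paths with the same ends and with vertices in $E$. Their images under $\pi$ lie in $M$, and their lengths converge to the length of the geodesic. ∎

**Remark 7.2.** Let $H$ be infinite-dimensional, and let $E$ be the graph of a discontinuous linear functional on $H$. A nontrivial geodesic of $Q$ starting at $0$ spans a plane containing $(0,1)\notin E$. So $M$ is a length space with (R) that contains no nontrivial geodesic.

Formula (4) gives $q(p-\rho p')=q(p-p')+4\ell(p)\ell(p')q(w)$. Hence, if $p,p'\in Q$ lie on the same side of $\rho$ and are moved equally far by it, then
$$c(p,\rho p')^2=c(p,p')^2+c(p,\rho p)^2.\tag{5}$$

**Proposition 7.3.** *If all mirrors have empty interior, then $X$ is isometric to a quadric space.*

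*Proof.* By Lemmas 2.4 and 7.1, it suffices to identify $X$ with a quadric space up to a continuous, strictly increasing change of distances.

If small spheres in $X$ are finite, use Proposition 2.5. Otherwise, by Lemma 6.3, there are distinct commuting reflections $\rho_{uv},\rho_{u'v'}$ with a common fixed point $o$. Let $T$ be their circle group, and put $\delta=\operatorname{diam}(Tu)>0$.

**Step 1: a directed family.** Call a finite set $S$ *admissible* if it contains $o,u,v,u',v'$ and is $\delta$-chain connected. Every finite set lies in an admissible one.

For admissible $S$, the flat $[S]$ contains the circle $Tu$, by Proposition 5.2(iii). By 2-point-homogeneity of $[S]$, any two of its points within $\delta$ lie in the same component. So $S$ lies in a single component $Y_S$ of $[S]$. The sets $Y_S$ increase with $S$, and their union is $X$.

Propositions 6.4 and 2.5 give bijections
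$$j_S:Y_S\to Q_{\kappa_S}(\mathbb R^{n_S}),\qquad j_S(o)=0,$$
under which the chordal distance is $f_S\circ d$, with $f_S$ continuous and strictly increasing. Here $n_S\ge2$, since the infinite set $Tu$ lies in a sphere about $o$. Rescale the models so that $f_S(\delta)=1$. By Lemma 5.1(a) applied to the model, $j_S$ turns the reflections of $Y_S$ into the reflections (4).

**Step 2: the chordal distances agree.** Let $S\subset S'$ and put $\phi=f_{S'}\circ f_S^{-1}$. Suppose $\alpha,\beta>0$ and $\sqrt{\alpha^2+\beta^2}$ is a chordal distance in $Y_S$, that is, $\kappa_S(\alpha^2+\beta^2)\le4$. Then for a suitable $t$ the model of $Y_S$ contains the rectangle
$$(\pm\alpha/2,\pm\beta/2,0,\dots,0,t).$$
Its reflection in the first coordinate is the restriction of a reflection of $Y_{S'}$. Applying (5) in $Y_{S'}$ gives
$$\phi\bigl(\sqrt{\alpha^2+\beta^2}\bigr)^2=\phi(\alpha)^2+\phi(\beta)^2.$$
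So $s\mapsto\phi(\sqrt s)^2$ is continuous and additive on its interval of definition, and it fixes $1$. Thus $\phi$ is the identity.

The functions $f_S$ therefore combine into a continuous, strictly increasing function $f$ on $I$. Put $c=f\circ d$ and $t(y)=c(o,y)^2/2$. Then $j_S(y)=(\xi_S(y),t(y))$ for some map $\xi_S$.

**Step 3: the curvatures are bounded below.** If $\kappa_S<0$, the model contains two points $(\pm x,t)$ with $\|x\|=1/2$. In $X$ they are $\delta$ apart and equidistant from $o$. Hence $t\ge t_0:=f(\delta/2)^2/2$. Since $-\kappa_St^2=\frac14-2t$, we get $\kappa_S\ge-1/(4t_0^2)$. So $\kappa=\inf_S\kappa_S$ is finite.

**Step 4: the embedding.** Define
$$K(y,y')=t(y)+t(y')-\tfrac12c(y,y')^2-\kappa\,t(y)t(y').$$
On $Y_S$ we have
$$K(y,y')=\langle\xi_S(y),\xi_S(y')\rangle+(\kappa_S-\kappa)\,t(y)t(y').\tag{6}$$
So $K$ is positive semidefinite on $X$. There are therefore a Hilbert space $H$ and a map $\xi:X\to H$, whose image has dense span, with $\langle\xi(y),\xi(y')\rangle=K(y,y')$. By the definition of $K$, the map $j=(\xi,t)$ sends $X$ into $Q_\kappa(H)$ and carries $c$ to the chordal distance.

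The set $j_S(Y_S)$ spans $\mathbb R^{n_S}\oplus\mathbb R$. By (6), the rule $j_S(y)\mapsto j(y)$ extends to a well-defined linear map $L_S$. This map preserves the last coordinate and satisfies $q_\kappa\circ L_S=q_{\kappa_S}$. Hence
$$j(Y_S)=Q_\kappa(H)\cap E_S,\qquad E_S=\operatorname{im}L_S=\operatorname{span}j(Y_S).$$
The directed union $E=\bigcup_SE_S$ is a linear subspace, and $j(X)=Q_\kappa(H)\cap E$.

Finally, $L_S(0,1)=(x_S,1)$ with $\|x_S\|^2=\kappa_S-\kappa$. By the choice of $\kappa$, the closure of $E$ contains $(0,1)$. It then contains $\xi(X)\times\{0\}$, so $E$ is dense. ∎

## 8. Proofs of the main results

**Proof of Theorem A.** Suppose $X$ has (R). By Lemmas 2.1–2.3, $X=M^\varphi$ with $M$ inner. If $X$ is a length space, take $M=X$. The two metrics have the same isometries and bisectors, so $M$ has (R). Propositions 4.1 and 7.3 now apply.

Conversely, (R) is unaffected by gauges, and quadric spaces have it by Lemma 7.1. Let $u\ne v$ lie in a 2-point-homogeneous real tree, with midpoint $m$. An isometry $g$ swapping $u$ and $v$ fixes $m$ and swaps the two branches at $m$ that contain them. The complement of these branches is $\operatorname{Bis}(u,v)$. The map equal to $g$ on the two branches and to the identity elsewhere is the required isometry. ∎

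**Proof of Corollary B.** The spaces $X$ and $M$ have the same Cauchy sequences, so $M$ is complete. A complete quadric space equals $Q_\kappa(H)$, by Lemma 7.1. A complete homogeneous real tree has constant valence, so it is $\mathbb T_\lambda$ by [DP]. ∎

**Proof of Corollary C.** The space $M$ is all-set-homogeneous. As Birkhoff observed [B], it has no infinite equilateral set. Indeed, a maximal one would be isometric to a proper subset of itself, whereas isometries of $M$ preserve maximality.

Suppose $M$ is a tree from Proposition 4.1. Points at distance $1$ from a given point in different branches form an equilateral set, so the valence is finite. If $M$ were incomplete, a segment in its completion would give a geodesic $\gamma:[0,a)\to M$ with no limit at $a$. Choose a geodesic $\gamma':[0,a]\to M$. An isometry extending $\gamma'(t)\mapsto\gamma(t)$, $t<a$, sends $\gamma'(a)$ to such a limit. So $M$ is complete, and $M=\mathbb T_n$ with $n$ finite.

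Suppose $M=Q_\kappa(H)\cap E$ with $\dim H=\infty$. Bisectors are nonempty and $M$ is homogeneous, so $M$ has distinct points $(x,t),(x',t)$ equidistant from $0$. Put $s=\|x-x'\|/2$. The affine space $\{y\in H:(y,t)\in E\}$ is infinite-dimensional. Each of its $n$-dimensional affine subspaces through $x,x'$ meets the sphere $\|y\|=\|x\|$ in a round sphere of radius at least $s$. That sphere contains $n$ points at mutual distance $s$.

So $M$ has equilateral sets of every finite size, all with the same side length. By Lemma 2.1 they can be chosen nested. Their union is an infinite equilateral set, a contradiction. Hence $H$ is finite-dimensional, $E=H\oplus\mathbb R$, and $M$ is classical. ∎
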